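\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\B{\mathbb B}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\EE{\mathcal E}
\def\sL{\mathsf L}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Critical zeros in low-lying intervals]{Critical zeros of $L$-functions in low-lying intervals\\ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06, 11F66, 46E22}
\keywords{Families of $L$-functions; low-lying zeros; critical zeros; mollifiers; reproducing kernels}

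\begin{document}

\begin{abstract}
We show unconditionally that quadratic Dirichlet $L$-functions, and the $L$-functions of even and of odd newforms of weight $2$ and prime level, have zeros on the critical line at the Katz--Sarnak scale. Almost every member of these families has such a zero within $\omega$ mean spacings of the central point, whenever $\omega\to\infty$. Every low-lying interval of one mean spacing above the central point contains such a zero for a positive proportion of the family. Finally, some member has one within an explicit distance of any normalized height $\alpha$. This distance tends to $1/4$ as $\alpha\to\infty$, the same limit that Ramos obtained under the generalized Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

In symplectic and orthogonal families, the known bounds for the distance from a low-lying height to the nearest zero rest on the generalized Riemann hypothesis (GRH). We prove such bounds with no unproved hypothesis for three classical families, and the zeros we find lie on the critical line. Theorems \ref{T1}, \ref{T2} and \ref{T3} concern, in turn, at least one member of the family, a positive proportion, and almost all members. The constants in the first two come from an extremal problem, which is solved in Theorem \ref{T4}.

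\subsection{Zeros of \emph{L}-functions}
We work with the following families $\F(Q)$, labelled by their Katz--Sarnak symmetry type $G$ \cite{KS}.
\begin{itemize}
\item $G={\rm Sp}$. The characters $f=\chi_{-8d}$, with $d\in[Q,2Q]$ odd and squarefree, weighted by $\Phi(d/Q)$. Here $\Phi\not\equiv0$ is a fixed smooth non-negative function supported in $[1,2]$. We set $c_f=8d$, $\kappa=1$ and $\Gamma_f(s)=(8d/\pi)^{s/2}\Gamma(\frac34+\frac s2)$.
\item $G={\rm SO(even)}$ or ${\rm SO(odd)}$. The newforms $f$ of weight $2$ and prime level $Q$ with root number $\kappa=1$ or $\kappa=-1$ respectively, with harmonic weights. We set $c_f=Q$ and $\Gamma_f(s)=(\sqrt Q/2\pi)^s\,\Gamma(1+s)$.
\end{itemize}
We write $\langle\cdot\rangle$ for the weighted average over $\F(Q)$, normalized so that $\langle1\rangle=1$. In each case $L(s,f)=\sum\lambda_f(n)n^{-s}$ has real coefficients, and $\Lambda_f(s)=\Gamma_f(s)L(\frac12+s,f)$ satisfies $\Lambda_f(s)=\kappa\Lambda_f(-s)$. The normalized ordinates $\gamma\log c_f/2\pi$ have mean spacing $1$. For $\alpha\ge0$ we study
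\[
\dist_f(\alpha):=\inf\Big\{\Big|\frac{\gamma\log c_f}{2\pi}-\alpha\Big| \;:\; \gamma>0,\ L(s,f)\text{ has a zero of odd order at }\tfrac12+i\gamma\Big\}.
\]
Only non-central zeros on the critical line are counted.

Hughes and Rudnick \cite{HR} showed, under GRH, that a one-level density theorem forces small first zeros in the family of Dirichlet characters. Bernard \cite{B} and Carneiro, Chirre, and Milinovich \cite{CChiM} treated all symmetry types, and Ramos \cite{R} treated all heights $\alpha$. These arguments use the sign of a test function at the zeros, which is unknown at a zero off the critical line.

Some unconditional results exist for the unitary family of all characters to a prime modulus. Hiary and Zhao \cite{HZ} bound the lowest ordinate, while Ji \cite{J} and Hua and Yang \cite{HY} count critical zeros of small height. In self-dual families, the closest unconditional work goes in the opposite direction and excludes central or real zeros \cite{CS,IS,KMV,So}. We know of no earlier result that places critical zeros in prescribed intervals of bounded normalized length for these families.

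\subsection{Hilbert spaces of entire functions}
Let $W_G$ be the Katz--Sarnak density of type $G$. The conditional bound is as follows.

\begin{theoremA}[cf. {\cite[Theorems 1--3]{R}}]
Assume GRH, and suppose that the one-level density of a family is $W_G$ for even Schwartz functions with Fourier support in $(-\Delta,\Delta)$. Then, for $\alpha\ne0$,
\[
\limsup_{Q\to\infty}\ \min_{f\in\F(Q),\ \gamma_f}\Big|\frac{\gamma_f\log c_f}{2\pi}-\alpha\Big|^2\le\inf_F\frac{\int_\R(x-\alpha)^2|F(x)|^2\,W_G(x)\d x}{\int_\R|F(x)|^2\,W_G(x)\d x},
\]
where $F\neq0$ runs over the Paley--Wiener space $\mathcal H_{\pi\Delta}$ of square-integrable functions of exponential type at most $\pi\Delta$. The right-hand side tends to $(2\Delta)^{-2}$ as $|\alpha|\to\infty$.
\end{theoremA}

For our families GRH allows $\Delta=2$ \cite{ILS,OS}, so the conditional bound for the distance tends to $1/4$.

Our bounds come from the even and odd subspaces of $\mathcal H_{\pi\Delta}$, with Lebesgue measure. Put $p_x(v)=\cos2\pi xv$ if $G={\rm SO(even)}$, and $p_x(v)=\sin2\pi xv$ otherwise. The reproducing kernel of the corresponding subspace is
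\begin{equation}\label{K}
K_{\pi\Delta}(x,y)=2\int_0^{\Delta/2}p_x(v)p_y(v)\d v=\frac{\sin\pi\Delta(x-y)}{2\pi(x-y)}\pm\frac{\sin\pi\Delta(x+y)}{2\pi(x+y)},
\end{equation}
with the upper sign for ${\rm SO(even)}$. Define
\[
\B(G,\pi\Delta,\alpha):=\inf\big\{\beta>0: K_{\pi\Delta}(x,y)<0\text{ for some }0<x<y\text{ in }(\alpha-\beta,\alpha+\beta)\big\}.
\]
The next three theorems hold unconditionally, for each of the three families and each fixed $\alpha\ge0$.

\begin{theorem}\label{T1}
We have
\[
\limsup_{Q\to\infty}\ \min_{f\in\F(Q)}\dist_f(\alpha)\le\B(G,2\pi,\alpha).
\]
\end{theorem}

\begin{theorem}\label{T2}
If $\beta>\B(G,3\pi/2,\alpha)$, then
\[
\liminf_{Q\to\infty}\ \av{\mathbf 1_{\dist_f(\alpha)<\beta}}>0.
\]
\end{theorem}

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that, for all $\beta\ge1$,
\[
\limsup_{Q\to\infty}\ \av{\mathbf 1_{\dist_f(\alpha)>\beta}}\le C\beta^{-1/3}.
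\]
\end{theorem}

In particular, if $\omega(d)\to\infty$, then for almost all odd squarefree $d$ there is a real $\gamma$ with
\[
L(\tfrac12+i\gamma,\chi_{-8d})=0\qquad\text{and}\qquad0<\gamma<\omega(d)/\log d .
\]
The Katz--Sarnak conjectures predict that $\omega$ cannot be replaced by a constant.

\smallskip
\noindent{\sc Remark.} Formula \eqref{K} gives the following explicit bounds.
\begin{enumerate}[(i)]
\item Taking $x,y=\alpha\mp\beta$, we find
\[
\B(G,\pi\Delta,\alpha)\le\frac1{2\Delta}\pm\frac{\sin2\pi\Delta\alpha}{4\pi\Delta^2\alpha}+O(\alpha^{-2})\qquad(\alpha\to\infty).
\]
So the limiting distance is $1/4$ in Theorem \ref{T1}, as in Theorem A, and $1/3$ in Theorem \ref{T2}.
\item Letting $x\to0$, we find $\B({\rm SO(even)},\pi\Delta,0)\le1/\Delta$. For the other two types we find $\B(G,\pi\Delta,0)\le t_0/(\pi\Delta)<1.431/\Delta$, where $t_0$ is the first positive root of $\tan t=t$.
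\item We have $K_{\pi\Delta}(x,x+\frac3{2\Delta})<0$ for all $x>0$. Hence, for large $Q$, any fixed interval of length $3/4$ in $(0,\infty)$ contains a normalized critical zero of some member. Any fixed interval of length $1$ contains one for a positive proportion of the members.
\end{enumerate}

\noindent{\sc Remark.} The harmonic weight is proportional to $1/L(1,{\rm Sym}^2f)$, and every fixed real power of this value has bounded harmonic average \cite{CM}. By Cauchy--Schwarz, ``positive proportion'' and ``almost all'' therefore also hold for the unweighted count of newforms.

\subsection{An extremal problem}
Let $Z_f$ be the Hardy function of $f$ in the normalized variable. If $\langle Z_f(x)Z_f(y)M^2\rangle<0$ for some real Dirichlet polynomial $M$, then some $Z_f$ changes sign in $(x,y)$. This way of detecting zeros goes back to Atkinson \cite{A}, and Baluyot \cite{Ba} used it with a mollifier for $\zeta(s)$. Related correlations with M\"obius weights underlie the recent results on half-sized gaps between high zeros \cite{BH,DP}.

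When $M$ is a mollifier built from a real function $\varphi$, we shall see that the average tends to a positive multiple of $\EE_\varphi(p_x,p_y)$, where
\begin{align}
\EE_\varphi(p,q):={}&\int_{1/2}^\infty\!\varphi''^2\int_0^{1/2}\!pq+\int_{1/2}^\infty\!\varphi'^2\int_0^{1/2}\!(p''q+pq'')+\int_{1/2}^\infty\!\varphi^2\int_0^{1/2}\!p''q''\notag\\
&+\big(\varphi'^2pq+\varphi^2p'q'\big)(\tfrac12)-2(\varphi\varphi')(\tfrac12)\int_0^{1/2}p'q'.\label{E}
\end{align}
If $\varphi$ is supported in $(-\infty,\Delta/2)$, then $M$ has length below $Q^{(\Delta-1)/2}$. We want the shortest mollifier that detects a sign change.

\smallskip
\noindent\emph{Extremal Problem}: For $0<x<y$, find
\[
(\mathbb{EP})(x,y):=\inf\big\{\Delta>1:\EE_\varphi(p_x,p_y)<0\text{ for some real }\varphi\in C_c^\infty(-\infty,\Delta/2)\big\}.
\]

\begin{theorem}\label{T4}
If $K_\pi(x,y)<0$, then $(\mathbb{EP})(x,y)=1$. If $K_\pi(x,y)>0$, then $(\mathbb{EP})(x,y)$ is the first zero in $(1,\infty)$ of the function $\Delta\mapsto K_{\pi\Delta}(x,y)$.
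\end{theorem}

This is proved in Section \ref{S6}, independently of the other sections. The arithmetic input for Theorems \ref{T1}--\ref{T3} is a twisted second moment, set up in Section \ref{S2}. A positive proportion would normally call for a mollified fourth moment, and Section \ref{S4} shows how to do without one. Section \ref{S5} adapts Selberg's method \cite{Se} to the scale of the mean spacing.

\section{Mollified Second Moments}\label{S2}

Throughout, $\LL=\log Q$, and limits are taken as $Q\to\infty$.

\subsection{The twisted second moment}
Let $\lambda$ be a random multiplicative function with independent values at the primes, defined as follows.
\begin{itemize}
\item If $G={\rm Sp}$, then $\lambda$ is completely multiplicative and $\lambda(2)=0$. For odd $p$, $\lambda(p)$ is $0$ with probability $1/(p+1)$, and is otherwise $\pm1$ with equal probability.
\item In the orthogonal cases, $\lambda$ satisfies the Hecke relations of level one and $\lambda(p)$ has the Sato--Tate law. Thus $\E[\lambda(m)\lambda(n)]=\mathbf 1_{m=n}$.
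\end{itemize}
Given a finite linear combination $Y$ of the $\lambda_f(\ell)$, we use the same letter for that combination of the $\lambda(\ell)$. We set
\[
R(s_1,s_2;Y)=\sum_{m,n\ge1}\frac{\E[\lambda(m)\lambda(n)Y]}{m^{1/2+s_1}n^{1/2+s_2}}\qquad(\Re s_j>0)
\]
and continue it meromorphically. The next result is essentially known \cite{CS,IS,KMV}. We need it with general coefficients and independent shifts.

\begin{proposition}\label{P}
Fix $0<\theta<1$ and $T\ge1$. Let $Y=\sum_{\ell\le Q^\theta}y_\ell\lambda_f(\ell)\ell^{-1/2}$, where the $y_\ell\ll_\eps Q^\eps$ do not depend on $f$. For $|\Re s_j|\le1/(4\LL)$, $|\Im s_j|\le T$ and $s_1s_2(s_1^2-s_2^2)\ne0$,
\[
\av{L(\tfrac12+s_1,f)L(\tfrac12+s_2,f)Y}=\sum_{\sigma\in\{\pm1\}^2}C_\sigma(s_1,s_2)\,R(\sigma_1s_1,\sigma_2s_2;Y)+O\big(Q^{-(1-\theta)/5}\big).
\]
The $C_\sigma$ are bounded in this region, and $C_\sigma(z_1/\LL,z_2/\LL)\to\prod_{j:\,\sigma_j=-1}\kappa e^{-z_j}$ locally uniformly.
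\end{proposition}

\begin{proof}
Put $\tau=(s_1+s_2)/2$, $\delta=(s_1-s_2)/2$ and $r_\delta(n)=\sum_{ab=n}(a/b)^\delta$. The function $\Lambda_f(w+\delta)\Lambda_f(w-\delta)$ is even in $w$, so a contour shift gives
\begin{equation}\label{AFE}
\Lambda_f(s_1)\Lambda_f(s_2)=\frac1{2\pi i}\int_{(1)}\Lambda_f(w+\delta)\Lambda_f(w-\delta)\frac{2w\d w}{w^2-\tau^2}.
\end{equation}

\emph{Quadratic characters.} For any odd $d$, squarefree or not, let $H(d)$ be the right side of \eqref{AFE} for $\chi_{-8d}$. Write $\Gamma_d$ for $\Gamma_f$, and allow $d$ to be real in this notation. Put $V=Q^{(1-\theta)/4}$ and $m_V(d)=\sum_{h^2\mid d,\,h\le V}\mu(h)$. Let $\Psi$ be smooth and supported in $[1,2]$, and let $\ell=\ell_1\ell_2^2$ be odd with $\ell_1$ squarefree. In our range, \cite[Proposition 2.3]{CS} states that
\begin{align*}
\frac1Q\sum_{d\text{ odd}}m_V(d)\chi_{-8d}(\ell)H(d)\Psi\Big(\frac dQ\Big)={}&\frac4{\pi^2}\sum_\sigma R\big(\sigma_1s_1,\sigma_2s_2;\lambda(\ell)\big)\int\Gamma_{Qt}(\sigma_1s_1)\Gamma_{Qt}(\sigma_2s_2)\Psi(t)\d t\\
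&+\mathcal R(\ell)+O\big(Q^\eps\ell_1^{-1/2}V^{-1}+Q^\eps(Q\ell_1)^{-1/4}\big),
\end{align*}
where $\sum_{N\le\ell<2N}|\mathcal R(\ell)|\ll NVQ^{\eps-1/2}$ for $N\le Q$. (Comparing Euler factors shows that the expression $r_\delta(\ell_1)\ell_1^{-1/2-\tau}Z(1+2\tau;\delta)\eta_\delta(1+2\tau;\ell)$ of \cite{CS} is our $R(s_1,s_2;\lambda(\ell))$.) Summed against $y_\ell\ell^{-1/2}$, the errors contribute $O(Q^\eps/V)$.

Next we replace $m_V(d)$ by $\mu^2(d)$. Write $d=h^2m$ with $m$ squarefree. The difference $\mu^2(d)-m_V(d)$ is $O(Q^\eps)$, and it vanishes unless $h>V$. Heath-Brown \cite{HB} proved that
\[
\sum_\chi\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll(DN)^\eps(D+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|,\qquad\sum_\chi|L(s,\chi)|^4\ll\big(D(1+|\Im s|)\big)^{1+\eps},
\]
where $\chi$ runs over primitive quadratic characters of conductor at most $D$, and $\Re s\ge\frac12$. The first bound gives $\sum_m|Y|^2\ll Q^\eps(Q/h^2+Q^\theta)$. The second, applied to \eqref{AFE} on the line $\Re w=1/\LL$, gives $\sum_m|H(h^2m)|^2\ll Q^{1+\eps}/h^2$. By Cauchy--Schwarz the replacement costs
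\[
\ll Q^{\eps-1}\sum_{V<h\le\sqrt{2Q}}\frac{\sqrt Q}h\Big(\frac{\sqrt Q}h+Q^{\theta/2}\Big)\ll\frac{Q^{2\eps}}V.
\]
Now take $\Psi(t)=\Phi(t)t^{-\tau}$. Divide by $\Gamma_Q(s_1)\Gamma_Q(s_2)$ and by $Q^{-1}\sum_d\mu^2(2d)\Phi(d/Q)\sim4\pi^{-2}\int\Phi$. This gives the claim.

\emph{Newforms.} Let $\sum^h$ be the harmonic sum over the newforms of both signs. There are no oldforms, so Petersson's formula reads
\[
{\sum}^h\lambda_f(n)\lambda_f(\ell)=\mathbf 1_{n=\ell}-2\pi\sum_{Q\mid c}\frac{S(n,\ell;c)}cJ_1\Big(\frac{4\pi\sqrt{n\ell}}c\Big).
\]
By the Hecke relations, \eqref{AFE} equals $\sum_na_n\lambda_f(n)$, where
\[
a_n=\frac{r_\delta(n)}{2\pi i\sqrt n}\int_{(1)}\Big(\frac Q{4\pi^2n}\Big)^w\Gamma(1+w+\delta)\Gamma(1+w-\delta)\zeta(1+2w)(1-Q^{-1-2w})\frac{2w\d w}{w^2-\tau^2}.
\]
We have $a_n\ll(Qn)^\eps n^{-1/2}(1+n/Q)^{-A}$ for every $A$, so we may truncate at $n\le Q^{1+\eps}$.

In the diagonal terms $n=\ell$, the part containing $Q^{-1-2w}$ contributes $O(Q^{\eps-1})$, as one sees on the line $\Re w=1/\LL$. In the rest we move to $\Re w=-\frac14$. The only poles are at $w=\pm\tau$, and $R(s_1,s_2;\lambda(\ell))=\zeta(1+2\tau)r_\delta(\ell)\ell^{-1/2-\tau}$. So the diagonal part of $\sum^h\Lambda_f(s_1)\Lambda_f(s_2)Y$ is
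\begin{equation}\label{diag}
\sum_\pm\Gamma_f(\pm s_1)\Gamma_f(\pm s_2)R(\pm s_1,\pm s_2;Y)+O\big(Q^{\eps-(1-\theta)/4}\big).
\end{equation}

For sequences supported in $[1,Q^{1+\eps}]$ and $c\ge Q$, opening the Kloosterman sum and using Cauchy--Schwarz and Plancherel gives $\sum u_nv_\ell S(n,\ell;c)\ll cQ^\eps\|u\|_2\|v\|_2$. Expanding $J_1$ in its power series, we see that the modulus $c$ contributes $O(Q^{\eps+(1+\theta)/2}/c)$. The sum of this over multiples $c\le Q^{10}$ of $Q$ is admissible. By Weil's bound, the moduli $c>Q^{10}$ contribute $O(Q^{-1})$.

Finally, let $\kappa_f=\pm\sqrt Q\,\lambda_f(Q)$ be the root number of $f$. Then
\[
(1+\kappa\kappa_f)\Lambda_f(s_1)\Lambda_f(s_2)=\Lambda_f(s_1)\Lambda_f(s_2)+\kappa\Lambda_f(s_1)\Lambda_f(-s_2),
\]
and $\sum^h(1+\kappa\kappa_f)\to1$ by Petersson's formula and Weil's bound. Apply \eqref{diag} to both products and divide by $\Gamma_f(s_1)\Gamma_f(s_2)\sum^h(1+\kappa\kappa_f)$.
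\end{proof}

\subsection{The scaling limit}
Write $\sL(z)=L(\frac12+z/\LL,f)$. For real $q$, let $\lambda_{f,q}(n)$ be the Dirichlet coefficients of $L(s,f)^q$. For $w\in C_c^\infty(\R)$ put
\[
P(q,w)=\sum_{n\ge1}\frac{\lambda_{f,q}(n)}{\sqrt n}\,w\Big(\frac{\log n}\LL\Big),\qquad\widetilde w(z)=\int_\R w(u)e^{zu}\d u,
\]
so that $w(u)=\frac1{2\pi i}\int_{(1)}\widetilde w(z)e^{-zu}\d z$. We say that $P(q,w)$ has \emph{length} $\theta\ge0$ if $w$ vanishes on $(\theta,\infty)$. Let $\iota=1$ for $G={\rm Sp}$, and $\iota=-1$ otherwise. We evaluate the main terms by the Fourier-integral method familiar from sieve theory \cite{Po}.

\begin{lemma}\label{L}
Let $q_1=q_2=1$, and let $q_3,\dots,q_r$ be real with $\sum_{j=1}^rq_j=0$. Let $Y=\prod_{j\ge3}P(q_j,w_j)$, where the factors have fixed lengths with sum less than $1$. Put
\[
W(z_1,\dots,z_r)=\prod_{i<j}(z_i+z_j)^{-q_iq_j}\prod_j(2z_j)^{-q_j(q_j+\iota)/2},
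\]
with principal branches. The following hold for $a,b\in i\R$.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on the $q_j$, such that for fixed $T$ and $|a|,|b|\le T\LL$, uniformly in the $w_j$,
\[
\av{\sL(a)\sL(b)Y}\ll(1+|a|+|b|)^C\prod_{j\ge3}\int_{(1)}|\widetilde w_j(z)|\,|z|^C\,|\mathrm dz|.
\]
\item For fixed $a,b$ and $w_j$, the average $\langle\sL(a)\sL(b)Y\rangle$ tends to the value at $(a,b)$ of
\[
\mathcal I(z_1,z_2)=\sum_\sigma\Big(\prod_{j:\,\sigma_j=-1}\kappa e^{-z_j}\Big)\int_{(1)}\!\!\cdots\!\int_{(1)}W(\sigma_1z_1,\sigma_2z_2,z_3,\dots,z_r)\prod_{j\ge3}\widetilde w_j(z_j)\frac{\mathrm dz_j}{2\pi i}.
\]
Any singularity there is removable. The value is the mean of $\mathcal I$ over a torus, depending only on $a,b$, on which $|z_1-a|,|z_2-b|\le\frac15$ and
\begin{equation}\label{sep}
|z_1|,\ |z_2|,\ |z_1\pm z_2|\ge10^{-6}.
\end{equation}
\end{enumerate}
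\end{lemma}

\begin{proof}
Let $L_p$ be the Euler factor of the random model. For $\Re s\ge-\frac1{20}$ we have
\[
\log L_p(\tfrac12+s)=\lambda(p)p^{-1/2-s}+\tfrac12b_p\,p^{-1-2s}+O(p^{-5/4}),
\]
where $\E\lambda(p)=0$, $\E\lambda(p)^2=1+O(1/p)$ and $\E b_p=\iota+O(1/p)$. Hence
\[
\E\prod_jL_p(\tfrac12+s_j)^{q_j}=1+\frac1{2p}\Big(\sum_jq_jp^{-s_j}\Big)^2+\frac\iota{2p}\sum_jq_jp^{-2s_j}+O(p^{-5/4}).
\]
For $\Re s_j>0$, the product of this over $p$ is an absolutely convergent multiple Dirichlet series, equal to
\begin{equation}\label{Euler}
\mathcal A(s)\prod_{i<j}\zeta(1+s_i+s_j)^{q_iq_j}\prod_j\zeta(1+2s_j)^{q_j(q_j+\iota)/2}.
\end{equation}
Here $\mathcal A$ is holomorphic and bounded for $\Re s_j>-\frac1{20}$. Since $\sum q_j=0$, the exponents in \eqref{Euler} add up to zero, and every Euler factor of $\mathcal A(0)$ equals $1$.

By Fourier inversion, $R(s_1,s_2;Y)$ is the integral of \eqref{Euler}, with $s_j=z_j/\LL$, against $\prod_{j\ge3}\widetilde w_j(z_j)\,\mathrm dz_j/2\pi i$ on the lines $\Re z_j=1$. This identity continues to $\Re z_1,\Re z_2\ge-\frac14$. Indeed, the zeta factors involving only $s_1,s_2$ have exponent $0$ or $1$ and come outside the integral, and the others remain in the half-plane of absolute convergence.

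Divide each zeta value by $\LL$, which does not change \eqref{Euler}. For fixed $z\ne0$ we have $\zeta(1+z/\LL)/\LL\to1/z$. For $\frac12\le\Re z\le2$ we have
\[
|z|^{-2}\ll|\zeta(1+z/\LL)|/\LL\ll1.
\]
The lower bound comes from the pole when $|z|/\LL$ is small, and from $1/\zeta(1+z/\LL)\ll\LL$ otherwise. The factors involving only $z_1,z_2$ are bounded if \eqref{sep} holds and $z_1,z_2\ll\LL$.

Proposition \ref{P} applies to $Y$. This is clear for characters. For newforms, if $n=\prod n_j<Q$, then $\prod\lambda_{f,q_j}(n_j)$ is a linear combination of the $\lambda_f(n/h^2)$ with $h^2\mid n$. Its coefficients are $O(n^\eps)$, by the orthonormality of the $\lambda(\ell)$. In both cases $y_\ell\ll Q^\eps\prod_j\sup_{u\ge0}|w_j(u)|$. We conclude that the bound in (i) holds at points $(z_1,z_2)$ with $|\Re z_j|\le\frac14$ and $z_j\ll\LL$ that satisfy \eqref{sep}. By dominated convergence, the limit in (ii) holds locally uniformly at such points.

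Given $a,b$, choose $\rho\in\{10^{-1},\dots,10^{-5}\}$ so that none of the four numbers $|a|,|b|,|a\pm b|$ lies in $[\rho/2,4\rho]$. Then \eqref{sep} holds on the torus $|z_1-a|=\rho$, $|z_2-b|=2\rho$. Since $\langle\sL(z_1)\sL(z_2)Y\rangle$ is entire, Cauchy's formula finishes the proof.
\end{proof}

\subsection{A smoothing device}
We shall integrate $\sL(z)$ along the imaginary axis, whereas Lemma \ref{L} covers only $z\ll\LL$. Fix $\eta>0$ and put $m=\lfloor\eta\LL\rfloor$. Given $w\in C_c^\infty(\R)$, let $w^\sharp$ be its convolution with $m$ copies of the uniform probability measure on $[-1/\LL,1/\LL]$. Then $w^\sharp$ is supported within $\eta$ of the support of $w$, and
\[
\widetilde{w^\sharp}=\widetilde w\,\Omega,\qquad\Omega(z)=\Big(\frac{\sinh(z/\LL)}{z/\LL}\Big)^m.
\]
We have $|\Omega(z)|\le e^{\eta|\Re z|}$ and $\Omega(z)\to1$ pointwise. With $T=e^{10/\eta}$, we also have $\Omega(it)\ll Q^{-10}$ for $|t|\ge T\LL$.

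Let $\mathcal D(s)=\sum b(n)n^{-s}$ be $L(s,f)$ times a Dirichlet polynomial supported on $n\le Q$ with coefficients $O(Q^\eps)$. Fourier inversion, a contour shift and the convexity bound give
\begin{equation}\label{Mellin}
\sum_n\frac{b(n)}{\sqrt n}\,w^\sharp\Big(\frac{\log n}\LL\Big)=\frac1{2\pi i}\int_{-iT\LL}^{iT\LL}\mathcal D\Big(\frac12+\frac z\LL\Big)\widetilde w(z)\Omega(z)\d z+O(Q^{-5}).
\end{equation}

\section{Proof of Theorem \ref{T1}: Existence of Critical Zeros}

For real $x$ and $s=2\pi ix/\LL$, the Hardy function
\begin{equation}\label{Z}
Z_f(x):=\kappa^{-1/2}\frac{\Lambda_f(s)}{|\Gamma_f(s)|}=\kappa^{-1/2}\big(e^{\pi ix}+o(1)\big)\sL(2\pi ix)
\end{equation}
is real. Here $(-1)^{-1/2}=-i$, and the $o(1)$ is uniform in $f$ for bounded $x$. In the averages below it may be dropped, by Cauchy--Schwarz, Lemma \ref{L}(i) and the identity $|\sL(a)|^2=\sL(a)\sL(-a)$ for $a\in i\R$.

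A sign change of $Z_f$ is a critical zero of odd order. Since $\log c_f=\LL+O(1)$, it suffices to find sign changes in a fixed compact subinterval of $(\alpha-\beta,\alpha+\beta)\cap(0,\infty)$. Put $Z_f^*(x)=2\pi xZ_f(x)$ if $G={\rm Sp}$, and $Z_f^*=Z_f$ otherwise.

For real $\varphi\in C_c^\infty(-\infty,1)$, define the mollifier
\begin{equation}\label{M}
M=P(-1,g),\qquad g(u)=\begin{cases}\varphi(u+\frac12)&\text{if }G={\rm Sp},\\-\varphi'(u+\frac12)&\text{otherwise.}\end{cases}
\end{equation}
It has length less than $\frac12$. Let $c_z(v)$ be $\cosh zv$ for ${\rm SO(even)}$, $\sinh zv$ for ${\rm SO(odd)}$, and $z^{-1}\sinh zv$ for ${\rm Sp}$. The next lemma rearranges mollified moment formulas of the kind found in \cite{CF,CSn,KMV,So}.

\begin{lemma}\label{LM}
For $a,b\in i\R$ we have $\av{\sL(a)\sL(b)M^2}\to e^{-(a+b)/2}\EE_\varphi(c_a,c_b)$. In particular,
\begin{equation}\label{ZZ}
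\av{Z_f^*(x)Z_f^*(y)M^2}\to\EE_\varphi(p_x,p_y).
\end{equation}
\end{lemma}

\begin{proof}
By continuity of the limit we may assume $ab(a^2-b^2)\ne0$. Apply Lemma \ref{L} with $(q_j)=(1,1,-1,-1)$. Then
\[
W(a,b,z,z')=\frac{(a+z)(b+z)(a+z')(b+z')}{4(a+b)(z+z')}\times\begin{cases}1/(ab)&\text{if }G={\rm Sp},\\1/(zz')&\text{otherwise.}\end{cases}
\]
In the orthogonal cases, the derivative in \eqref{M} produces a factor $zz'$, which cancels $1/(zz')$. Write $c_z(v)=\sum_{\sigma=\pm1}m_\sigma(z)e^{\sigma zv}$, where $m_\sigma(z)$ is $1/2$, $\sigma/2$ or $\sigma/(2z)$ in the three cases. Inserting $1/(z+z')=\int_0^\infty e^{-(z+z')u}\d u$, we obtain
\begin{equation}\label{sum}
e^{(a+b)/2}\,\mathcal I(a,b)=\sum_\sigma m_{\sigma_1}(a)m_{\sigma_2}(b)\,\frac{e^{(\sigma_1a+\sigma_2b)/2}}{\sigma_1a+\sigma_2b}\,I(\sigma_1a,\sigma_2b),
\end{equation}
where $I(a,b)=\int_{1/2}^\infty\big(\varphi''-(a+b)\varphi'+ab\varphi\big)^2$. Integration by parts gives
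\[
I(a,b)=\int_{1/2}^\infty\big(\varphi''^2+(a^2+b^2)\varphi'^2+a^2b^2\varphi^2\big)+(a+b)\big(\varphi'^2+ab\varphi^2\big)(\tfrac12)-2ab\,(\varphi\varphi')(\tfrac12).
\]
The integral here is even in $a$ and in $b$. Moreover,
\[
\sum_\sigma m_{\sigma_1}(a)m_{\sigma_2}(b)\frac{e^{(\sigma_1a+\sigma_2b)t}}{\sigma_1a+\sigma_2b}=\int_0^tc_ac_b,
\]
because the derivatives in $t$ agree and the terms $\sigma$ and $-\sigma$ cancel at $t=0$. With an extra factor $\sigma_1\sigma_2ab$, the sum is likewise $\int_0^tc_a'c_b'$. Since $c_z''=z^2c_z$, the right side of \eqref{sum} is $\EE_\varphi(c_a,c_b)$. Formula \eqref{ZZ} now follows from \eqref{Z}.
\end{proof}

Let $1<\Delta\le2$ and $\beta>\B(G,\pi\Delta,\alpha)$. Choose $0<x<y$ in $(\alpha-\beta,\alpha+\beta)$ with $K_{\pi\Delta}(x,y)<0$. As $K_\pi$ is analytic and not identically zero, we may move these points slightly so that $K_\pi(x,y)\ne0$. Theorem \ref{T4} and the intermediate value theorem give $(\mathbb{EP})(x,y)<\Delta$. By \eqref{ZZ}, there is a mollifier $M$ of length $\theta<(\Delta-1)/2$ with
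\begin{equation}\label{neg}
\lim\ \av{Z_f^*(x)Z_f^*(y)M^2}<0.
\end{equation}
So for every large $Q$, some $Z_f$ changes sign in $(x,y)$. Taking $\Delta=2$ proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}: a Positive Proportion}\label{S4}

Take $\Delta=3/2$ in \eqref{neg}, so that $M$ has length $\theta<\frac14$. Let $\mathcal S$ be the set of $f$ with $Z_f(x)Z_f(y)<0$. Put $\rho=1$ if $G={\rm SO(even)}$ and $\rho=x/y$ otherwise, and set
\[
D=Z_f^*(x)-\rho Z_f^*(y),\qquad p=p_x-\rho p_y.
\]
This choice of $\rho$ gives $p(0)=p'(0)=0$, which will let us approximate $D$ by a Dirichlet polynomial of length less than $\frac12$. Since $D^2\ge-4\rho Z_f^*(x)Z_f^*(y)$, it follows from \eqref{neg} that, for some $c_0>0$ and all large $Q$,
\begin{equation}\label{mass}
\av{D^2M^2\mathbf 1_{\mathcal S}}\ge c_0.
\end{equation}
We must show that this mass is not carried by a sparse set.

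\smallskip
\emph{Step 1: approximating $D$.} Let $w\in C_c^\infty(-\infty,\frac12)$ be real. Choose $\eta>0$ so small that $w$ vanishes on $[\frac12-2\eta,\infty)$ and $4\theta+\eta<1$. Then $A=P(1,w^\sharp)$ has length $\frac12-\eta$.

Write $A$ as an integral of $\sL(z)$ using \eqref{Mellin}. By Lemma \ref{LM}, with Lemma \ref{L}(i) to justify dominated convergence,
\[
\av{(D-A)^2M^2}\to\EE_\varphi(p-\pi_w,\,p-\pi_w),\qquad\pi_w(v)=\frac1{2\pi i}\int_{(0)}e^{-z/2}c_z(v)\widetilde w(z)\d z.
\]
For $0\le v\le\frac12$ we have $\pi_w(v)=\frac12w(\frac12-v)$ in the orthogonal cases, and $\pi_w(v)=\frac12\int_0^vw(\frac12-t)\d t$ for ${\rm Sp}$. So $\pi_w$ can be any smooth real function on $[0,\frac12]$ that vanishes near $0$. Since $p(0)=p'(0)=0$, such functions approximate $p$ in the Sobolev space $H^2[0,\frac12]$. The form \eqref{E} is continuous on that space. We may therefore fix $w$ and $\eta$ so that
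\begin{equation}\label{s1}
\lim\ \av{(D-A)^2M^2}<c_0/16.
\end{equation}

\emph{Step 2: a short factorization of $1$.} Fix a smooth real function $h$, supported in $[-2,\eta/4]$ and equal to $1$ on $[-1,\eta/8]$. For $U\ge2$ let
\[
w_0(u)=e^{-Uu}h(u),\qquad A_0=P(1,w_0),\qquad M_0=P(-1,w_0).
\]
We claim that, for large fixed $U$,
\begin{equation}\label{s2}
\lim\ \av{D^2M^2(1-A_0M_0)^2}<c_0/16.
\end{equation}

Let $h_1$ equal $h$ on $(-\infty,0]$ and $1$ on $[0,\infty)$. Write $w_0=w_1-w_2$ with $w_1(u)=e^{-Uu}h_1(u)$. Then $w_2$ is supported in $[\eta/8,\infty)$, so on the line $\Re z=1$, for every $n$,
\begin{equation}\label{w2}
\widetilde w_2(z)\ll_nU^ne^{-U\eta/8}|z|^{-n}.
\end{equation}
Also $\widetilde w_1(z)=(U-z)^{-1}\int_{-2}^{-1}h'(u)e^{(z-U)u}\d u$. Moving the contour to the right, we get
\[
\frac1{2\pi i}\int_{(1)}\widetilde w_1(z)\Xi(z)\d z=\Xi(U)
\]
for every $\Xi$ that is holomorphic and of polynomial growth in $\Re z\ge1$.

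Apply Lemma \ref{L}(ii) to $\langle D^2M^2(A_0M_0)^j\rangle$ for $j=0,1,2$, and split $\widetilde w_0=\widetilde w_1-\widetilde w_2$ in each of the $2j$ extra variables. By \eqref{w2}, the terms containing some $\widetilde w_2$ are $O(U^{C'}e^{-U\eta/8})$ for a constant $C'$. In the remaining term, all the extra variables are set equal to $U$. Two equal variables with exponents $1$ and $-1$ cancel from $W$, so this term is the limit for $j=0$. The three limits thus agree up to $O(U^{C'}e^{-U\eta/8})$, which proves \eqref{s2}.

\smallskip
\emph{Step 3: a higher moment.} We have $D^2\ll|\sL(2\pi ix)|^2+|\sL(2\pi iy)|^2$. In each of the non-negative products $A^2M_0^4$ and $M^4A_0^2$, the exponents $q_j$ add up to $-2$. Their total lengths are $1-\eta$ and $4\theta+\eta/2$, both less than $1$. So Lemma \ref{L}(i) gives
\begin{equation}\label{s3}
\av{D^2A^2M_0^4}\ll1,\qquad\av{D^2M^4A_0^2}\ll1.
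\end{equation}

Let $\mathcal G$ be the set of $f$ with $|A|\ge|D|/2$ and $|A_0M_0|\ge1/2$. Outside $\mathcal G$,
\[
D^2M^2\le4(D-A)^2M^2+4D^2M^2(1-A_0M_0)^2.
\]
Hence \eqref{mass}, \eqref{s1} and \eqref{s2} give $\langle D^2M^2\mathbf 1_{\mathcal S\cap\mathcal G}\rangle\ge c_0/2$ for large $Q$. On $\mathcal G$,
\[
(DM)^8\le64\,\big(D^2A^2M_0^4\big)\big(D^2M^4A_0^2\big)^2,
\]
so $\langle|DM|^{8/3}\mathbf 1_{\mathcal G}\rangle\ll1$ by \eqref{s3} and H\"older's inequality. A second use of H\"older's inequality yields
\[
c_0/2\le\av{|DM|^{8/3}\mathbf 1_{\mathcal G}}^{3/4}\av{\mathbf 1_{\mathcal S}}^{1/4}\ll\av{\mathbf 1_{\mathcal S}}^{1/4}.
\]
This proves Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}: Almost All Members}\label{S5}

We may assume that $\beta$ is large. Fix a real $h\in C_c^\infty(-\infty,\frac15)$ equal to $1$ on $[0,\frac1{10}]$. Following Selberg, put
\[
\psi_f(x)=P\big(-\tfrac12,\,h(u)e^{-2\pi ixu}\big),\qquad F_f(x)=Z_f(x)\psi_f(x)\psi_f(-x)=Z_f(x)|\psi_f(x)|^2.
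\]

\begin{lemma}\label{LC}
For $x,y\ge0$, with an absolute implied constant,
\[
\lim\ \av{F_f(x)F_f(y)}\ll\frac1{(1+x)^{1/4}(1+y)^{1/4}}\Big(\frac{1+x+y}{1+|x-y|}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $a=2\pi ix$ and $b=2\pi iy$, and apply Lemma \ref{L}(ii) with $q_3=\dots=q_6=-\frac12$. Substitute
\[
(z_3,z_4,z_5,z_6)=(a,-a,b,-b)+(\xi_3,\xi_4,\xi_5,\xi_6).
\]
The integration is then against $\prod\widetilde h(\xi_j)$, which decays rapidly and does not depend on $x,y$.

In the term indexed by $\sigma$, the six arguments of $W$ lie within $O(|\xi|)$ of
\[
(o_1,\dots,o_6)=(\sigma_1a,\sigma_2b,a,-a,b,-b).
\]
By \eqref{sep} and $\Re\xi_j=1$, every linear form in $W$ is bounded away from zero. So the form indexed by $i\le j$ has modulus $1+|o_i+o_j|$, up to a factor $O(|\xi|)$ in either direction.

Group the variables at $\sigma_1a$, $-\sigma_1a$, $\sigma_2b$ and $-\sigma_2b$. The sums of the $q_j$ over these four groups are $\frac12,-\frac12,\frac12,-\frac12$. A group at $o$ with sum $q$ contributes $(1+2|o|)^{-q(q+\iota)/2}$. A pair of groups at $o,o'$ with sums $q,q'$ contributes $(1+|o+o'|)^{-qq'}$. Therefore
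\[
|W|\ll|\xi|^{O(1)}\,(1+x)^{-1/4}(1+y)^{-1/4}\Big(\frac{1+|\sigma_1x-\sigma_2y|}{1+|\sigma_1x+\sigma_2y|}\Big)^{1/2},
\]
and the lemma follows on integrating.
\end{proof}

Let $I=[\alpha+\beta/3,\,\alpha+2\beta/3]$, with midpoint $x_0$. We have $x\asymp y$ for $x,y\in I$, and $F_f^2$ is even. So Lemma \ref{LC} gives
\begin{equation}\label{var}
\lim\ \Big\langle\Big(\int_IF_f\Big)^2\Big\rangle\ll\beta^{3/2},\qquad\lim\ \av{F_f(x)^2}\ll1\quad(x\in\R).
\end{equation}

Next we bound $\int_I|F_f|$ from below. Put $H=\beta^{11/12}\ge20$. Fix $h_0\in C_c^\infty(-1,1)$ with $h_0(0)=1$, and let $w(u)=e^{-2\pi ix_0u}h_0(Hu)$. Then
\[
\widetilde w(2\pi ix)\ll H^{-1}(1+|x-x_0|/H)^{-5}.
\]
Apply \eqref{Mellin} with $\eta=\frac1{20}$ to
\[
\mathcal D(s)=L(s,f)\Big(\sum_n\lambda_{f,-1/2}(n)\,h\Big(\frac{\log n}\LL\Big)n^{-s}\Big)^2.
\]
Its coefficients satisfy $b(1)=1$ and $b(n)=0$ for $1<n\le Q^{1/10}$, and $w^\sharp$ is supported in $[-\frac1{10},\frac1{10}]$. So the left side of \eqref{Mellin} is $w^\sharp(0)=1+o(1)$. Since $|\mathcal D(\frac12+2\pi ix/\LL)|=|F_f(x)|$, we obtain, uniformly in $f$,
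\begin{equation}\label{low}
1+o(1)\le\frac{C_1}H\int_I|F_f|+E_f,\qquad E_f=\int_{x\notin I,\ 2\pi|x|\le T\LL}\big|F_f(x)\,\widetilde w(2\pi ix)\big|\d x,
\end{equation}
with $C_1$ absolute. In this range $\langle F_f(x)^2\rangle\ll(1+|x|)^{O(1)}$ by Lemma \ref{L}(i), while $\widetilde w$ decays faster than any power. Dominated convergence and \eqref{var} therefore give $\limsup\langle E_f\rangle\ll(H/\beta)^4$.

Suppose that $\dist_f(\alpha)>\beta$ and $Q$ is large. Then $F_f$ does not change sign on $I$, so $\int_I|F_f|=|\int_IF_f|$. By \eqref{low}, either $E_f\ge\frac12$ or $|\int_IF_f|\ge H/(3C_1)$. The inequalities of Markov and Chebyshev now give
\[
\limsup\ \av{\mathbf 1_{\dist_f(\alpha)>\beta}}\ll\Big(\frac H\beta\Big)^4+\frac{\beta^{3/2}}{H^2}\ll\beta^{-1/3}.
\]
This proves Theorem \ref{T3}.\qed

\section{The Extremal Problem}\label{S6}

Fix $0<x<y$. Write $p=p_x$, $q=p_y$, $a=2\pi ix$ and $b=2\pi iy$, so that $p''=a^2p$ and $q''=b^2q$. The products $pp'$, $qq'$, $pq'$ and $p'q$ all vanish at $0$. Hence
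\begin{equation}\label{Wr}
(pq')(t)=\int_0^t(p'q'+b^2pq),\qquad(p'q)(t)=\int_0^t(p'q'+a^2pq).
\end{equation}
In particular, the Wronskian $pq'-p'q$ vanishes at $\Delta/2$ exactly when $K_{\pi\Delta}(x,y)=0$.

Let $\mathcal V_t$ be the space of real functions in $H^2(\R)$ that have the parity of $p$ and vanish outside $[-t,t]$. For $t>\frac12$, let $\mathcal U_t\subset\mathcal V_t$ consist of the functions that agree on $[-\frac12,\frac12]$ with a linear combination of $p$ and $q$. Define
\[
J(\varphi,\chi)=\int_0^\infty\big(\varphi''\chi''+(a^2+b^2)\varphi'\chi'+a^2b^2\varphi\chi\big),\qquad J(\varphi)=J(\varphi,\varphi).
\]
The Euler--Lagrange equation of $J$ is $\varphi''''-(a^2+b^2)\varphi''+a^2b^2\varphi=0$. Its solutions of the given parity are spanned by $p$ and $q$.

The form $\EE_\varphi$ involves $\varphi$ only on $[\frac12,\infty)$. The key point is that its boundary terms supply the missing integral over $[0,\frac12]$.

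\begin{lemma}\label{LI}
For $\varphi\in\mathcal U_t$ we have
\[
\EE_\varphi(p,q)=\tfrac12K_\pi(x,y)\,J(\varphi)=4\pi^4K_\pi(x,y)\int_\R(\xi^2-x^2)(\xi^2-y^2)\,|\widehat\varphi(\xi)|^2\d\xi.
\]
\end{lemma}

\begin{proof}
Put $k_0=\int_0^{1/2}pq=\frac12K_\pi(x,y)$ and $k_1=\int_0^{1/2}p'q'$. Split $J=J_0+J_1$ into the integrals over $[0,\frac12]$ and $[\frac12,\infty)$. By \eqref{E}, $\EE_\varphi(p,q)=k_0J_1(\varphi)+N(\varphi,\varphi)$, where
\[
N(\varphi,\chi)=pq\,\varphi'\chi'+p'q'\,\varphi\chi-k_1(\varphi\chi'+\varphi'\chi).
\]
Here and below, functions outside integrals are evaluated at $\frac12$. We check that $N=k_0J_0$ on the span of $p$ and $q$. By \eqref{Wr}, $pq'=k_1+b^2k_0$ and $p'q=k_1+a^2k_0$. Thus
\[
N(p,p)=pp'(p'q+pq'-2k_1)=k_0(a^2+b^2)pp'=k_0(a^2+b^2)\int_0^{1/2}(p'^2+a^2p^2)=k_0J_0(p,p).
\]
By symmetry, $N(q,q)=k_0J_0(q,q)$. Finally,
\[
N(p,q)=2(pq')(p'q)-k_1(pq'+p'q)=k_0\big((a^2+b^2)k_1+2a^2b^2k_0\big)=k_0J_0(p,q).
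\]
This proves the first equality. The second is Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $K_\pi(x,y)<0$, take a rapidly oscillating $\varphi\in C_c^\infty(\frac12,\frac\Delta2)$. Then $J_1(\varphi)>0$, so $\EE_\varphi(p,q)=k_0J_1(\varphi)<0$. This works for every $\Delta>1$.

Now suppose that $K_\pi(x,y)>0$, and let $\Delta_0$ be the first zero in the statement. It exists because $K_{\pi\Delta}(x,y)<0$ whenever $\Delta(y-x)\equiv\frac32\pmod2$. The Wronskian does not vanish at $\frac12$. So every real $H^2$ function on $[\frac12,\infty)$ that vanishes beyond $t$ extends uniquely to an element of $\mathcal U_t$. It follows that $\mathcal V_t=\mathcal U_t\oplus\mathcal V_{1/2}$, and integration by parts shows that this sum is $J$-orthogonal. By Lemma \ref{LI} and the density of smooth functions,
\[
(\mathbb{EP})(x,y)=2t_*,\qquad t_*=\inf\{t>\tfrac12:J\text{ takes a negative value on }\mathcal U_t\}.
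\]

We first show that $t_*\le t_1:=\Delta_0/2$. The Wronskian vanishes at $t_1$, so some non-zero combination of $p$ and $q$ has a zero of order at least two there. Its restriction $\varphi_0$ to $[-t_1,t_1]$, extended by zero, lies in $\mathcal U_{t_1}$. For $\chi\in\mathcal V_t$, integration by parts gives
\[
J(\varphi_0,\chi)=\varphi_0''(t_1^-)\chi'(t_1)-\varphi_0'''(t_1^-)\chi(t_1).
\]
In particular $J(\varphi_0)=0$. The two coefficients are not both zero, by uniqueness for the differential equation. So for each $t>t_1$ there is a $\chi\in\mathcal U_t$, supported near $\pm t_1$, with $J(\varphi_0,\chi)<0$. Then $J(\varphi_0+\eps\chi)<0$ for small $\eps>0$, as required.

For the reverse inequality, we first check that $t_*>\frac12$. Let $\varphi\in\mathcal U_t$ with $t$ close to $\frac12$. On $[\frac12,t]$, both $\varphi^2$ and $\varphi'^2$ are $O\big((t-\frac12)\int_{1/2}^t\varphi''^2\big)$. Since $\varphi$ is determined linearly on $[0,\frac12]$ by $\varphi(\frac12)$ and $\varphi'(\frac12)$, we get
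\[
J(\varphi)=\big(1+O(t-\tfrac12)\big)\int_{1/2}^t\varphi''^2\ge0.
\]
Thus $t_*>\frac12$, and by density $J\ge0$ on $\mathcal U_{t_*}$.

Choose $\varphi_n\in\mathcal U_{t_*+1/n}$ with $J(\varphi_n)<0$ and $\|\varphi_n\|_{H^1}=1$. These functions are bounded in $H^2$. A subsequence therefore converges weakly in $H^2$, and strongly in $H^1$, to a non-zero $\varphi\in\mathcal U_{t_*}$ with $J(\varphi)\le0$. By Cauchy--Schwarz for the non-negative form $J$, the function $\varphi$ is $J$-orthogonal to $\mathcal U_{t_*}$, and hence to $\mathcal V_{t_*}$. So it solves the Euler--Lagrange equation on $(-t_*,t_*)$, and is a non-zero combination of $p$ and $q$ there. As $\varphi(t_*)=\varphi'(t_*)=0$, the Wronskian vanishes at $t_*$. Hence $2t_*\ge\Delta_0$.
\end{proof}

\section{Concluding Remarks}

Lemma \ref{LI} explains why Theorem \ref{T1} and Theorem A have the same limit. A mollifier supported on $n\le Q^{(\Delta-1)/2}$ behaves like the test function $(\xi^2-x^2)(\xi^2-y^2)|\widehat\varphi(\xi)|^2$, whose Fourier support is $[-\Delta,\Delta]$. The positivity that GRH supplies in Theorem A is supplied here by the square $M^2$.

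The results fall short of the expected truth. The Katz--Sarnak conjectures predict that Theorem \ref{T2} holds for every $\beta>0$, and we do not prove this, even under GRH. By Theorem \ref{T4}, for a pair $(x,y)$ with $K_\pi(x,y)\ne0$ our mollifiers are already the shortest of the shape \eqref{M} that make the limiting correlation negative. Also, our constants match the conditional ones only as $\alpha\to\infty$. At $\alpha=0$ they are larger than those obtained under GRH in \cite{B,CChiM}.

\end{document}
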